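# A short proof of the uniqueness of von Neumann's continuous factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara and Claramunt characterized von Neumann's continuous factor $\mathcal M_K$ by local approximation with matricial algebras. We prove their theorem from two elementary lemmas, by constructing a dense increasing chain of full matrix algebras. The proof needs no stability theorem for matrix units, no approximate intertwining, and no earlier uniqueness theorem. We also prove their versions for division rings and for fields with involution.

## 1. Introduction

A *pseudo-rank function* on a unital ring is a map $N$ to $[0,1]$ that is additive on orthogonal idempotents and satisfies
$$N(1)=1,\qquad N(a+b)\le N(a)+N(b),\qquad N(ab)\le \min\{N(a),N(b)\}.$$
It is a *rank function* if it vanishes only at $0$. It is *extremal* if it is an extreme point of the convex set of pseudo-rank functions, and *non-discrete* if it takes infinitely many values. Density and completions refer to the pseudometric $N(a-b)$. We write $X\subset_\varepsilon B$ if for every $x\in X$ there is $y\in B$ with $N(x-y)\le\varepsilon$.

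A *continuous factor* is a simple, von Neumann regular, right and left self-injective ring of type $\mathrm{II}_f$. It has a unique rank function $N$. For a division ring $D$, von Neumann's factor $\mathcal M_D$ is the completion of $\varinjlim M_{2^n}(D)$ in the normalized rank, with connecting maps $a\mapsto\operatorname{diag}(a,a)$.

An algebra over a field $K$ is *matricial* if it is isomorphic to a finite product of algebras $M_d(K)$. It is *ultramatricial* if it is the direct limit of a sequence of matricial algebras and unital homomorphisms.

**Theorem A** ([AC, Theorem 2.2]). *Let $Q$ be a $K$-algebra that is a continuous factor and has a dense subalgebra of countable dimension. The following are equivalent.*

- (i) *$Q\cong\mathcal M_K$ as $K$-algebras.*
- (ii) *$Q$ is isomorphic to the completion of an ultramatricial $K$-algebra in an extremal pseudo-rank function.*
- (iii) *For every finite $X\subset Q$ and $\varepsilon>0$ there is a matricial subalgebra $A\subset Q$ with $X\subset_\varepsilon A$.*

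### Previous proofs

Von Neumann, in a manuscript published by Halperin [H], showed that $\mathcal M_D$ is unchanged when $(2^n)$ is replaced by any unbounded sequence in which each term divides the next. Anderson [An] gave a back-and-forth proof of this for finite fields. Ara and Claramunt [AC] proved Theorem A and its versions for division rings and involutions. Jiang [J] recently extended (ii)⇒(i) to Bratteli systems over any ring with a Sylvester matrix rank function, using convergence of path distributions and an approximate intertwining. We do not treat those more general coefficients.

The arguments of [H], [An] and [J] start from a given inductive system, which condition (iii) does not supply. To our knowledge, the only previous proof of (iii)⇒(i) is the one in [AC]. It has four ingredients:

1. a stability theorem for $p\times p$ matrix units, proved by a double induction (Lemma 2.5 there);
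2. a construction of approximately compatible non-unital maps $M_{p_i}(K)\to Q$, whose identities have ranks decreasing at a controlled rate to some $\theta<1$ (Lemma 2.6);
3. a limit argument giving an isomorphism onto a corner of rank $\theta$ (Lemma 2.4);
4. the von Neumann–Halperin theorem.

### What is new

Our contribution is a proof of Theorem A, given in full in Section 3, that uses none of these four ingredients. The von Neumann–Halperin theorem for division rings becomes a consequence.

The plan is the classical one for the hyperfinite $\mathrm{II}_1$ factor ([MvN]; see [T, Chapter XIV]). To enlarge a matrix subalgebra, keep it fixed and approximate inside its corner $e_{11}Qe_{11}$. The point is that, in the rank metric, approximations pass to a corner by a direct argument that loses only a factor $5$ (Lemma 2). Two nearby principal right ideals of equal dimension share a large summand, and an isomorphism between them that fixes this summand is close to the identity. As a result, all inclusions in our chain are exact and unital, and all sizes are powers of $2$.

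Sections 4 and 5 prove the two companion theorems of [AC]. They are not needed for Theorem A.

## 2. Standard facts

In a regular ring, every finitely generated one-sided ideal is generated by an idempotent. Given a rank function, $\dim(xQ)=N(x)$ defines an isomorphism invariant of principal right ideals that is additive on direct sums. The pseudo-rank functions on a finite product of matrix rings over a division ring are the convex combinations of the normalized ranks of the factors.

We use the following textbook results, which are also used in [AC].

- **(F1)** A continuous factor $Q$ has a unique rank function $N$, is complete, and satisfies $N(Q)=[0,1]$ [G, Corollary 21.14 and Chapter 10].
- **(F2)** Of any two principal right ideals of $Q$, one embeds in the other [G, Corollary 9.16].
- **(F3)** The completion of a regular ring in an extremal pseudo-rank function $N$ is simple, regular, and right and left self-injective [G, Theorems 19.6, 19.7 and 19.14]. Such a ring is Artinian or of type $\mathrm{II}_f$, so it is a continuous factor exactly when $N$ is non-discrete.

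Fact (F3) is needed only in Section 4. Since the image of an embedding in (F2) is a direct summand, (F1) and (F2) give two rules.

- **(E)** Principal right ideals of equal dimension are isomorphic. Thus, for idempotents $e,f$ of equal rank, there are $t\in fQe$ and $s\in eQf$ with $st=e$ and $ts=f$.
- **(S)** If $e$ is an idempotent and $0\le\lambda\le N(e)$, then $eQe$ contains an idempotent of rank $\lambda$.

## 3. Proof of Theorem A

In both lemmas, $Q$ is a $K$-algebra that is a continuous factor. A subalgebra is *unital* if it contains $1_Q$.

**Lemma 1 (rounding).** *Let $A\cong\prod_\alpha M_{d_\alpha}(K)$ be a unital matricial subalgebra of $Q$, and put $d=\sum_\alpha d_\alpha$. For every $n\ge1$ there is a unital subalgebra $B\cong M_n(K)$ with $A\subset_{d/n}B$.*

*Proof.* Let $e^\alpha_{ij}$ be the matrix units of $A$. By (S), write each $e^\alpha_{11}$ as a finite orthogonal sum of idempotents
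$$e^\alpha_{11}=r^\alpha+\sum_l p^\alpha_l,\qquad N(p^\alpha_l)=1/n,\qquad N(r^\alpha)<1/n.$$
The idempotent $r=\sum_{\alpha,i}e^\alpha_{i1}r^\alpha e^\alpha_{1i}$ has rank less than $d/n$. Its complement $1-r$ is the orthogonal sum of the idempotents $e^\alpha_{i1}p^\alpha_le^\alpha_{1i}$, each of rank $1/n$. Hence $N(r)$ is a multiple of $1/n$, and by (S) we can also split $r$ into idempotents of rank $1/n$. Altogether we obtain an orthogonal decomposition $1=g_1+\dots+g_n$.

By (E), choose $v_a\in g_aQg_1$ and $w_a\in g_1Qg_a$ with $v_aw_a=g_a$ and $w_av_a=g_1$. Make these choices coherently: if $(v,w)$ is the pair chosen for $p^\alpha_l$, use $(e^\alpha_{i1}v,\,we^\alpha_{1i})$ for $e^\alpha_{i1}p^\alpha_le^\alpha_{1i}$.

The products $v_aw_b$ are matrix units spanning a unital subalgebra $B\cong M_n(K)$, and they include every $e^\alpha_{i1}p^\alpha_le^\alpha_{1j}$. Summing over $l$ gives $e^\alpha_{ij}(1-r)\in B$. So for each $x\in A$ we have $x(1-r)\in B$ and $N(xr)\le d/n$. ∎

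Subdivisions of this kind are classical. Compare [BS, Lemma 9.3] for the case of a single block and no remainder.

**Lemma 2 (passing to a corner).** *Let $B\cong M_n(K)$ be a unital subalgebra of $Q$, and let $e\in Q$ be an idempotent of rank $k/n$, with $k$ a positive integer. Suppose that $e\in Y\subset eQe$ and $Y\subset_\delta B$. Then $Y\subset_{5\delta}C$ for a subalgebra $C\cong M_k(K)$ with identity $e$.*

*Proof.* Choose $b_0\in B$ with $N(e-b_0)\le\delta$, so that $|N(b_0)-k/n|\le\delta$. Write $b_0=u\operatorname{diag}(1,\dots,1,0,\dots,0)\,u'$ with $u,u'$ invertible in $B$. Changing the number of ones to $k$ gives $b\in B$ with
$$N(b)=N(e),\qquad N(e-b)\le2\delta .$$
Let $f\in B$ be an idempotent with $fB=bB$. Then $fBf\cong M_k(K)$.

By regularity, $Q(e-b)=Q(1-h)$ for an idempotent $h$. Thus $eh=bh$ and $N(1-h)\le2\delta$. The right ideal $ehQ=bhQ$ is a direct summand of both $eQ$ and $fQ$. The two complements have equal dimension, so they are isomorphic by (E). Hence there is an isomorphism $eQ\to fQ$ that fixes $ehQ$ pointwise.

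This isomorphism is left multiplication by some $t\in fQe$, and its inverse is left multiplication by some $s\in eQf$. We have $st=e$, $ts=f$ and $th=teh=eh$. Therefore
$$N(t-e)=N\big((t-e)(1-h)\big)\le2\delta .$$

The map $z\mapsto szt$ is an isomorphism from $fBf$ onto an algebra $C=sBt$ with identity $e$. Given $x\in Y$, choose $y\in B$ with $N(x-y)\le\delta$. Since $ex=x=xe$,
$$x-syt=s(tx-yt)=s\big((t-e)x-x(t-e)+(x-y)t\big),$$
and this has rank at most $2\delta+2\delta+\delta$. ∎

**Proof of Theorem A.** For (i)⇒(ii), the only pseudo-rank function on $\varinjlim M_{2^n}(K)$ is necessarily extremal. For (ii)⇒(iii), the isomorphism is isometric by (F1), and the images of the matricial stages form an increasing chain of matricial subalgebras with dense union.

Assume (iii), and let $x_1,x_2,\dots$ span a dense subspace of $Q$. We construct unital subalgebras $K=C_0\subset C_1\subset\cdots$, each a full matrix algebra of size a power of $2$, such that
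$$\{x_1,\dots,x_\nu\}\subset_{1/\nu}C_\nu\qquad(\nu\ge1).$$
Suppose $C_{\nu-1}\cong M_m(K)$ is given, with matrix units $e_{ij}$. Put
$$e=e_{11},\qquad Y=\{e\}\cup\{e_{1i}x_le_{j1}: i,j\le m,\ l\le\nu\},\qquad \delta=\frac1{5m^2\nu}.$$
By (iii), $Y\subset_{\delta/2}A$ for a matricial subalgebra $A$. Adding $K(1-1_A)$, we may assume that $A$ is unital. If $k\ge2$ is a sufficiently large power of $2$, Lemma 1 gives $Y\subset_\delta B$ for a unital $B\cong M_{mk}(K)$. Since $N(e)=k/(mk)$, Lemma 2 gives $Y\subset_{5\delta}C$, where $C\cong M_k(K)$ has identity $e$. Set
$$C_\nu=\sum_{i,j}e_{i1}Ce_{1j}\cong M_m(K)\otimes M_k(K).$$
This algebra contains $C_{\nu-1}$ as $M_m(K)\otimes1$. For $l\le\nu$, approximating each middle factor in
$$x_l=\sum_{i,j}e_{i1}\,(e_{1i}x_le_{j1})\,e_{1j}$$
by an element of $C$ shows that $x_l$ is within $5m^2\delta=1/\nu$ of $C_\nu$. This completes the construction.

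The closure of $U=\bigcup_\nu C_\nu$ is a subspace containing every $x_l$, so $U$ is dense. The inclusions have the form $a\mapsto a\otimes1$ and the sizes are strictly increasing powers of $2$, so $U\cong\varinjlim M_{2^n}(K)$. On $U$, the function $N$ is the normalized rank. Since $Q$ is complete, $Q\cong\mathcal M_K$. ∎

## 4. Division rings

Let $D$ be a division ring. A *$D$-ring* is a ring with a unital homomorphism from $D$, and morphisms of $D$-rings respect these homomorphisms. An *ultramatricial $D$-ring* is the direct limit of a sequence of finite products of the $D$-rings $M_d(D)$ along such morphisms.

**Theorem B** ([AC, Theorem 3.2]). *The completion $Q$ of an ultramatricial $D$-ring $A$ in a non-discrete extremal pseudo-rank function $N$ is isomorphic to $\mathcal M_D$ as a $D$-ring.*

*Proof.* As in [AC], we reduce to the centre $K$ of $D$. Write $A=\varinjlim A_j$. The centralizer of $D$ in $A_j=\prod_\alpha M_{d_\alpha}(D)$ is $B_j=\prod_\alpha M_{d_\alpha}(K)$. The connecting maps preserve these centralizers, so $B=\varinjlim B_j$ is an ultramatricial $K$-algebra that spans $A$ over $D$.

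Restriction from $A_j$ to $B_j$ is an affine bijection on pseudo-rank functions, and it preserves their sets of values. A pseudo-rank function on a direct limit is a compatible family of such functions on the stages, so the same holds for restriction from $A$ to $B$. Thus $N|_B$ is extremal and non-discrete.

By (F3) and Theorem A, there is a $K$-algebra isomorphism $\psi$ from $\mathcal M_K$ onto the closure $R$ of the image of $B$ in $Q$. It is isometric by (F1). Since $R$ commutes with $D$, the rule $a\otimes u\mapsto a\psi(u)$ defines a $D$-ring morphism
$$\varinjlim M_{2^n}(D)=D\otimes_K\varinjlim M_{2^n}(K)\longrightarrow Q .$$
It is isometric because its domain has only one pseudo-rank function. The closure of its image is a subring containing $D$ and $R$, hence is all of $Q$. So it extends to an isomorphism $\mathcal M_D\to Q$. ∎

## 5. Involutions

Let $F$ be a field with a positive definite involution: $\sum a_i^*a_i=0$ forces all $a_i=0$. Matrix algebras carry the $*$-transpose, which induces the involution of $\mathcal M_F$.

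A *continuous $*$-factor* over $F$ is a $*$-algebra $Q$ that is a continuous factor and in which $x^*x=0$ implies $x=0$. As in any $*$-regular ring, every principal one-sided ideal is generated by a projection. Uniqueness of the rank gives $N(x^*)=N(x)$. Projections $p,q$ are *$*$-equivalent* if $p=w^*w$ and $q=ww^*$ for some $w\in qQp$.

The following notions come from [AC].

- A *standard ultramatricial $*$-algebra* is the direct limit of a sequence of finite products of $*$-algebras $M_d(F)$ along block-diagonal maps.
- A *standard subalgebra* of $Q$ is a unital $*$-subalgebra $A$ with a given $*$-isomorphism onto such a finite product.
- A projection is *quasi-standard in $A$* if it is $*$-equivalent in $A$ to a diagonal projection.
- Such a projection $q$ is *hereditarily quasi-standard* if, for every projection $p\le q$ in $A$ and every $\varepsilon>0$, some projection $p'\le p$ with $N(p-p')\le\varepsilon$ is quasi-standard in a standard subalgebra containing $A$.

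**Theorem C.** *Let $Q$ be a continuous $*$-factor over $F$ with a dense subalgebra of countable dimension. The following are equivalent.*

- (i) *$Q\cong\mathcal M_F$ as $*$-algebras.*
- (ii) *$Q$ is $*$-isomorphic to the completion of a standard ultramatricial $*$-algebra in an extremal pseudo-rank function.*
- (iii) *For every finite $X\subset Q$, projections $p_1,p_2\in Q$ and $\varepsilon>0$, there are a standard subalgebra $A$ with $X\subset_\varepsilon A$ and hereditarily quasi-standard projections $q_1,q_2\in A$ with $N(p_j-q_j)\le\varepsilon$.*
- (iv) *Projections of equal rank are $*$-equivalent, and for every finite $X\subset Q$ and $\varepsilon>0$ there is a standard subalgebra $A$ with $X\subset_\varepsilon A$.*

The equivalence of (i)–(iii) is [AC, Theorem 4.5]. Our simplification lies in (iv)⇒(i). The other implications follow ideas from [Ar, Theorem 3.5] and [AC], and we include their proofs. We first record a classical doubling argument for sums of squares.

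**Lemma 3.** *If $p\in M_n(F)$ is a projection and $L=2^n$, then $p\otimes1$ is $*$-equivalent in $M_n(F)\otimes M_L(F)$ to a diagonal projection.*

*Proof.* If $Z^*Z=ZZ^*=c1$ and $a\in F$, then
$$\begin{pmatrix}Z&a1\\-a^*1&Z^*\end{pmatrix}$$
satisfies the same identities with $c+a^*a$ in place of $c$. Starting from the $1\times1$ zero matrix, we obtain for each column $v\in F^n$ a matrix $Z_v\in M_L(F)$ with $Z_v^*Z_v=Z_vZ_v^*=(v^*v)1$.

Choose an orthogonal basis $v_1,\dots,v_k$ of $pF^n$, and let $\xi_1,\dots,\xi_n$ be the standard basis of $F^n$. Then
$$w=\sum_{i\le k}(v_i^*v_i)^{-1}\,v_i\xi_i^*\otimes Z_{v_i}$$
satisfies $ww^*=p\otimes1$ and $w^*w=\sum_{i\le k}\xi_i\xi_i^*\otimes1$. ∎

**Proof of Theorem C.** The implication (i)⇒(ii) is clear.

**(iv)⇒(i).** Run Section 3 with projections in place of idempotents. Rule (S) holds for projections: replace the idempotent it provides by the projection generating the same right ideal. By (iv), we can take $s=t^*$ in (E). In Lemma 1 we start from a standard $A$ and take $w_a=v_a^*$, so that $B$ is standard.

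In Lemma 2, take $f$ to be a projection, and let $g\le e,f$ be the projection generating $ehQ$. Choose $v$ with $v^*v=e-g$ and $vv^*=f-g$, and put $t=g+v$ and $s=t^*$. Then $st=e$, $ts=f$ and $th=eh$, as before.

One addition is needed, because $fBf$ need not be $*$-isomorphic to $M_k(F)$. Put $L=2^n$ and apply the construction of Lemma 1 to $B$, with $nL$ in place of $n$. There is no remainder, so $B$ lies as $B\otimes1$ in a standard subalgebra $B'\cong B\otimes M_L(F)$. By Lemma 3, $fB'f$ is $*$-isomorphic to $M_{kL}(F)$. So is $C=t^*B't$. This algebra contains $t^*Bt$, so the estimate of Lemma 2 still holds.

Since $kL$ is a power of $2$ whenever $k$ is, the induction in Section 3 gives a dense $*$-subalgebra that is $*$-isomorphic to $\varinjlim M_{2^n}(F)$. The involution is isometric, so (i) follows.

**(ii)⇒(iii).** The images $A_j\subset Q$ of the stages are standard subalgebras with block-diagonal inclusions and dense union. Every projection $e\in Q$ is a limit of projections from the $A_j$. Indeed, if $b\in A_j$ and $f$ is the projection generating $bA_j$, then both terms of
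$$e-f=(1-f)e-\big((1-e)f\big)^*$$
have rank at most $N(e-b)$. The following claim therefore supplies both the projections $q_1,q_2$ and their hereditary property.

*Claim. If $p\in A_i$ is a projection and $\varepsilon>0$, then for all large $j$ there is $p'\le p$, quasi-standard in $A_j$, with $N(p-p')\le\varepsilon$.*

Fix an integer $T\ge1$, and let $z_j$ be the sum of the identities of the blocks of $A_j$ of size at most $T$. The projections $z_j$ decrease, so they converge to an idempotent. It commutes with every $A_j$, hence is central, hence is $0$ or $1$.

If it were $1$, all blocks would have size at most $T$. Then $N(x^T)=N(x^{T+1})$ would hold on every $A_j$, and so on $Q$. This fails for a nilpotent Jordan block of size $T+1$ in a copy of $M_{T+1}(F)$, which exists by Lemma 1. Thus $N(z_j)\to0$.

Let $d$ be the sum of the block sizes of $A_i$, and put $L=2^d$. In each block of $A_j$, the projection $p$ is a diagonal sum of copies of its components in $A_i$. Replace fewer than $L$ copies of each component by zero, so that the number remaining is divisible by $L$. The resulting projection $p'$ is quasi-standard by Lemma 3, and
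$$N(p-p')\le N(z_j)+Ld/T.$$
Taking first $T$ and then $j$ large proves the claim.

**(iii)⇒(iv).** Let $p_1,p_2$ be projections of equal rank. By (E), $p_1=xp_2y$ for some $x,y\in Q$. Apply (iii) with $X=\{x,y\}$ to obtain $A,q_1,q_2$ and elements $x',y'\in A$ with $N(q_1-x'q_2y')\le4\varepsilon$.

Since $q_1,q_2$ are quasi-standard, there is a partial isometry $w\in q_2Aq_1$ whose rank in each block is the smaller of the ranks of $q_1$ and $q_2$. In each block, the rank of $q_1-w^*w$ is then at most that of $q_1-x'q_2y'$. Hence
$$N(p_1-w^*w)\le5\varepsilon,\qquad N\big((1-p_2)w\big)\le\varepsilon.$$
Let $1-h$ be the projection generating the left ideal generated by $1-p_1$, $p_1-w^*w$ and $(1-p_2)w$. Then $h\le p_1$ and $N(h)\ge N(p_1)-6\varepsilon$. The element $v_1=wh$ satisfies $v_1^*v_1=h$ and $v_1v_1^*\le p_2$.

The remainders $p_1-v_1^*v_1$ and $p_2-v_1v_1^*$ have equal rank, at most $6\varepsilon$. Repeat the argument on the successive remainders, with $\varepsilon\to0$. This gives partial isometries $v_l$ whose initial projections are orthogonal with sum $p_1$, and whose final projections are orthogonal with sum $p_2$. Since $\sum_l N(v_l)\le1$, the series $v=\sum_l v_l$ converges, and $v^*v=p_1$, $vv^*=p_2$. ∎
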